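\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\cA}{\mathcal A}
\newcommand{\act}{\curvearrowright}
\newcommand{\res}{\upharpoonright}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\pth}[2]{\xrightarrow{\,#1,\;#2\,}}

\title{The exact Borel asymptotic dimension\texorpdfstring{\\}{ }of nilpotent monoid actions}
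\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
We compute the classical and Borel asymptotic dimension of every
bounded-to-one action of a finitely generated monoid that is nilpotent, or
cancellative of polynomial growth. The dimension is the Hirsch length of the
group completion minus the least Hirsch length of a limit of stabilizers. With
no assumption on the fibers, it is either this number or infinite, and a
coloring condition decides which. This takes the bounds of Wang and of Wang,
Yu and Zhu beyond commutative monoids and turns them into an equality. It
follows that bounded-to-one Borel actions of countable locally nilpotent
monoids are hyperfinite.
\end{abstract}

\section{Introduction}

Let a countable monoid $M$ act by Borel maps on a standard Borel space $X$,
and let $E_M^X$ be the equivalence relation generated by the pairs $(x,ax)$.
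One would like to know when $E_M^X$ is \emph{hyperfinite}, that is, an
increasing union of a sequence of Borel equivalence relations whose classes
are finite. For amenable groups this is the question of Weiss \cite{Weiss}.
In \cite{GJ}, Gao and Jackson settled it for abelian groups, and in
\cite{SS}, Schneider and Seward settled it for locally nilpotent groups. In
\cite{CJMST}, Conley, Jackson, Marks, Seward and Tucker-Drob introduced Borel
asymptotic dimension, showed that its finiteness implies hyperfiniteness for
locally finite graphs, and computed it for free actions of polycyclic groups.

An action is \emph{bounded-to-one} if each map $x\mapsto ax$ has fibers of
bounded finite size. In \cite{SWY}, Shinko, Weilacher and Yu proved that
bounded-to-one Borel actions of countable commutative monoids are
hyperfinite. For finitely generated commutative monoids they also showed that
the classical and Borel dimensions of such an action agree, and are finite if
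the action is free. In \cite{Wang}, R.~Wang removed freeness and obtained the
bound $(3^{r+1}-3)/2$, where $r$ is the rank of the group completion.
Independently, in \cite{WYZ}, J.~Wang, Yu and Zhu obtained the sharp bound
$r$. Unbounded fibers were studied by Greb\'ik and Higgins \cite{GH} for one
function, and by Gao, Hu and Zou \cite{GHZ1,GHZ2} for $n$ commuting
countable-to-one Borel functions. In \cite{GHZ2}, finiteness of the
\emph{strong} Borel asymptotic dimension is characterized by the chromatic
numbers of auxiliary graphs, and on the free part its value, when finite, is
shown to be $n$.

Here we allow the maps not to commute, and we determine the dimension of each
individual action. Define words by
\[
 U_0=x,\qquad V_0=y,\qquad
 U_{i+1}=U_iz_{i+1}V_i,\qquad V_{i+1}=V_iz_{i+1}U_i.
\]
A monoid is \emph{nilpotent}, in the sense of Mal'cev \cite{Malcev}, if it
satisfies the identity $U_c=V_c$ for some $c\ge1$. The case $c=1$ is
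commutativity, and for groups this is the usual notion. No cancellation law
is assumed.

Write $a\mapsto\bar a$ for the canonical map from $M$ to its group completion
(universal group) $M^{\gp}$, and $h$ for Hirsch length. Given an action on a
nonempty set $X$, put
\[
 \theta_x=\{(a,b)\in M\times M:ax=bx\},
\]
and let $\Theta(X)$ be the closure of $\{\theta_x:x\in X\}$ in the compact
space $2^{M\times M}$. The \emph{limit stabilizers} of the action are the
subgroups
\[
 H_\theta=\langle\,\bar b^{-1}\bar a:(a,b)\in\theta\,\rangle\le M^{\gp},
 \qquad\theta\in\Theta(X).
\]
When $M^{\gp}$ is virtually polycyclic, we set
\begin{equation}\label{eq:delta}
 \delta(M\act X)=h(M^{\gp})-\min_{\theta\in\Theta(X)}h(H_\theta).
\end{equation}

\begin{theorem}\label{thm:main}
Let $M$ be a finitely generated monoid of one of the following kinds:
\begin{enumerate}[label=(\alph*),itemsep=0.15em,topsep=0.3em]
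\item $M$ is nilpotent;
\item $M$ is cancellative and has polynomial growth;
\item $M$ is a submonoid of a virtually polycyclic group $G$, and some
$z\in M$ satisfies $zM=Mz$ and $G=\bigcup_{k\ge0}z^{-k}M$.
\end{enumerate}
Then $M^{\gp}$ is virtually polycyclic, and for every bounded-to-one action
of $M$ on a nonempty set $X$,
\[
 \asdim(M\act X)=\delta(M\act X)\le h(M^{\gp}).
\]
If the action is Borel, then $\asdim_B(M\act X)$ has the same value.
\end{theorem}

For commutative $M$, the inequality is the bound of \cite{WYZ}. For every
$M$ in the theorem, the translation action on $M^{\gp}$ attains the bound.
The monoid generated by the two standard generators of the Heisenberg group
is of kinds (a) and (b), and its bound is $3$. Kind (c) includes monoids of
exponential growth, such as $\ZZ^2\rtimes_A\NN$ with $A\in GL_2(\ZZ)$
hyperbolic. The closure in the definition of $\Theta(X)$ is needed. For
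instance, all stabilizers in a box space have finite index, yet box spaces of
virtually nilpotent groups have dimension equal to the Hirsch length, as
Delabie and Tointon showed in \cite{DT}.

The next corollary contains the hyperfiniteness theorems of \cite{SS} and
\cite{SWY} quoted above.

\begin{corollary}\label{cor:hyperfinite}
Suppose that each finitely generated submonoid of a countable monoid $M$ is
nilpotent, or cancellative of polynomial growth. Then $E_M^X$ is hyperfinite
for every bounded-to-one Borel action $M\act X$.
\end{corollary}

Theorem~\ref{thm:main} is deduced from a result that has no hypothesis on the
fibers. We call $M$ an \emph{Ore monoid} if, for all $a,b,e\in M$,
\begin{equation}\label{eq:ore}
 Ma\cap Mb\ne\emptyset,\qquad\qquad
 ae=be\ \Longrightarrow\ ua=ub\text{ for some }u\in M,
\end{equation}
and the same holds in the opposite monoid. All monoids in
Theorem~\ref{thm:main} are Ore. We call an action \emph{uniformly colorable}
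if there is $q\in\NN$ such that, for all $a,b\in M$, there are $u\in M$ and
$\kappa:X\to\{1,\ldots,q\}$ with
\begin{equation}\label{eq:colorable}
 ax=by\ \text{ and }\ \kappa(x)=\kappa(y)\quad\Longrightarrow\quad ux=uy
 \qquad(x,y\in X).
\end{equation}
A Borel action is \emph{Borel uniformly colorable} if this holds with Borel
maps $\kappa$.

\begin{theorem}\label{thm:dichotomy}
Let $M$ be a finitely generated Ore monoid with $M^{\gp}$ virtually
polycyclic. For every action of $M$ on a nonempty set $X$,
\[
 \asdim(M\act X)=
 \begin{cases}
  \delta(M\act X)&\text{if the action is uniformly colorable},\\
  \infty&\text{otherwise}.
 \end{cases}
\]
For every Borel action, the same formula holds for $\asdim_B$, with Borel
uniform colorability.
\end{theorem}

\begin{corollary}\label{cor:functions}
The graph generated by any $n$ commuting functions has asymptotic dimension
at most $n$ or infinite. If the functions are Borel, then its Borel
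asymptotic dimension is infinite, or is at most $n$ and equal to the
classical one.
\end{corollary}

The value $\infty$ already occurs for two commuting finite-to-one functions
(Remark~\ref{rem:examples}). We do not know whether it can occur for a
bounded-to-one action in the full generality of Theorem~\ref{thm:dichotomy};
see Remark~\ref{rem:open}.

Several ideas come from the commutative theory. Running a local algorithm on
a forward translate of a finite part of the group is the method of
\cite{SWY}. Splitting off the points that satisfy a short relation is the
strategy of \cite{Wang} and \cite{WYZ}, and we follow \cite{WYZ} in using
dynamic asymptotic dimension and a gluing that adds no colors.

Two steps break down without commutativity. First, the set $\{x:ax=bx\}$ need
not be invariant, so there is no quotient monoid on which to induct. We
induct on the limit stabilizer $H$ instead and work in the group $N(H)/H$,
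which also appears in the treatment of nonfree group actions in \cite{SS}.
Second, a forward translation conjugates the directions that have to be
colored. The number of auxiliary colors then depends on the translation, and
the translation depends on the number of colors; compare
\cite[Remark~6.3]{Wang}. We break this circle by bounding the length of the
translation by a tower of exponentials of fixed height, and then applying the
color reduction of Cole and Vishkin \cite{CV}, which outpaces every such
tower.

\section{Preliminaries}

Monoids are written multiplicatively and act on the left. Fix a finite
generating set $S$ of $M$, let $\ell(a)$ be the word length of $a\in M$, and
put $\Gamma=M^{\gp}$. Let $|g|$ be the word length of $g\in\Gamma$ in the
generators $\bar t^{\pm1}$, $t\in S$, and let $B_n=\{g\in\Gamma:|g|\le n\}$.
We write $[q]=\{1,\ldots,q\}$. An $M$-set $X$ carries the extended path
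metric $d$ of the graph with edges $\{x,tx\}$, $t\in S$. Subsets of $X$
always carry the restricted metric.

\begin{definition}
An \emph{$s$-chain} is a finite sequence in which consecutive points are at
distance at most $s$. A coloring of $A\subseteq X$ is \emph{$s$-bounded} if
there is $D<\infty$ such that the endpoints of every monochromatic $s$-chain
in $A$ are at distance at most $D$. We have $\asdim A\le n$ if $A$ has an
$s$-bounded coloring with $n+1$ colors for every $s\ge1$. For a Borel action
and a Borel set $A$, we have $\asdim_BA\le n$ if these colorings can be
chosen Borel.
\end{definition}

Neither dimension depends on $S$. For countable-to-one actions, the Borel
notion agrees with that of \cite{CJMST}, by \cite[Lemma~3.1]{CJMST}. We write
the arguments about colorings for Borel actions. Dropping every measurability
requirement from them gives the corresponding statements and proofs for
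abstract actions and $\asdim$.

The following is the usual argument for the finite union theorem; see
\cite{BD,WYZ}.

\begin{lemma}[Gluing]\label{lem:glue}
Let $A,A'\subseteq X$ be Borel, with $\asdim_BA'\le n$. If $A$ has an
$s$-bounded Borel coloring with $n+1$ colors, then so does $A\cup A'$. In
particular, the Borel sets with $\asdim_B\le n$ are closed under finite
unions.
\end{lemma}

\begin{proof}
Let $D$ be the bound for the coloring of $A$. Using the same colors, give
$A'\setminus A$ a $(D+2s)$-bounded Borel coloring, with bound $D'$.
Consecutive visits of a monochromatic $s$-chain to $A'\setminus A$ are at
distance at most $D+2s$. Its initial and final segments in $A$ have diameter
at most $D$. So its endpoints are within $D'+2D+2s$ of each other.
\end{proof}

We use the following facts about a virtually polycyclic group $W$; see
\cite{Segal}. Its subgroups and quotients are virtually polycyclic. All its
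subgroups are finitely generated, so every nonempty family of subgroups has a
maximal member. Hirsch length is additive in extensions, and a subgroup
$L\le W$ has $h(L)\le h(W)$, with equality exactly when its index is finite.
We also need two theorems on dimension.

\begin{theorem}[Dranishnikov--Smith \cite{DS}]\label{thm:DS}
A virtually polycyclic group $W$ has $\asdim W=h(W)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3 and Lemma~2.1]{CJMST}}]\label{thm:dad}
A free continuous action of a virtually polycyclic group $W$ on a compact
zero-dimensional metrizable space $Y$ has dynamic asymptotic dimension at
most $\asdim W$. That is, for each finite symmetric $F\subseteq W$, there are
a finite $P\subseteq W$ and a cover of $Y$ by $h(W)+1$ open sets with the
following property. If $y\in Y$, $w_0=1$, $w_iw_{i-1}^{-1}\in F$ for
$1\le i\le l$, and $w_0y,\ldots,w_ly$ lie in one member of the cover, then
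$w_l\in P$.
\end{theorem}

\section{Windows and labeled paths}\label{sec:windows}

In this section $M$ is a finitely generated Ore monoid. We first recall the
standard calculus of fractions.

\begin{lemma}[Fractions]\label{lem:fractions}
Every element of $\Gamma$ has the form $\bar b^{-1}\bar a$. Moreover,
$\bar a=\bar b$ if and only if $ua=ub$ for some $u\in M$.
\end{lemma}

\begin{proof}
Write $a\approx b$ if $ua=ub$ for some $u$. Common left multiples make this
relation transitive, and right multiplication preserves it. Left
multiplication by $e$ preserves it too: if $ua=ub$ and $u'e=u''u$, then
$u'ea=u'eb$. The quotient $M/{\approx}$ is left cancellative by definition
and right cancellative by \eqref{eq:ore}. By Ore's theorem
\cite[Section~1.10]{CP}, it embeds in a group of left fractions, which is its
group completion. Every homomorphism from $M$ to a group factors through
$M/{\approx}$, so this group is $\Gamma$.
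\end{proof}

\begin{definition}
A \emph{window of radius $n$} is a map $\sigma:B_n\to M$ such that
\[
 \sigma(g)\,t=\sigma(g\bar t)\qquad
 \text{whenever }t\in S\text{ and }g,g\bar t\in B_n.
\]
Its \emph{size} is $\size\sigma=\max_g\ell(\sigma(g))$. Let $\omega(n)$ be
the least size of a window of radius $n$.
\end{definition}

Following a geodesic from $1$ to $g$, we see that every window satisfies
\begin{equation}\label{eq:window-image}
 \overline{\sigma(g)}=\overline{\sigma(1)}\,g\qquad(g\in B_n).
\end{equation}

\begin{lemma}[Existence of windows]\label{lem:windows}
There are windows of every radius.
\end{lemma}

\begin{proof}
Write each $g\in B_n$ as $\bar b_g^{-1}\bar a_g$. Choose a common left
multiple $v=v_gb_g$ of all the $b_g$, and put $m_g=v_ga_g$, so that
$\bar m_g=\bar vg$. If $g,g\bar t\in B_n$, then $m_gt$ and $m_{g\bar t}$ have
the same image in $\Gamma$, so $u_{g,t}m_gt=u_{g,t}m_{g\bar t}$ for some
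$u_{g,t}\in M$. Let $u$ be a common left multiple of all the $u_{g,t}$, and
set $\sigma(g)=um_g$.
\end{proof}

In an $M$-set, give the step from $x$ to $tx$ the label $\bar t$, and the
reverse step the label $\bar t^{-1}$. Here $t\in S$, and $tx=x$ is allowed. A
path whose successive steps have labels $g_1,\ldots,g_j$ has label
$g_j\cdots g_1$. We write
\[
 x\pth{\gamma}{k}y
\]
if some path of length at most $k$ from $x$ to $y$ has label $\gamma$. This
forces $|\gamma|\le k$, and $d(x,y)\le k$ exactly when it holds for some
$\gamma$. An equality $ax=by$ gives a path from $x$ to $y$ of length
$\ell(a)+\ell(b)$ and label $\bar b^{-1}\bar a$. Windows give a converse.

\begin{lemma}[Transport along a path]\label{lem:transport}
Let $\sigma$ be a window of radius $n$. If $x\pth{\gamma}{k}y$ and
$|g|+k\le n$, then
\[
 \sigma(g)y=\sigma(g\gamma)x.
\]
\end{lemma}

\begin{proof}
If $y=tx$, then $\sigma(g)y=\sigma(g)tx=\sigma(g\bar t)x$. If $x=ty$, then
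$\sigma(g)y=\sigma(g\bar t^{-1})ty=\sigma(g\bar t^{-1})x$. Apply these two
identities to the steps of the path, starting with the last. Every group
element that occurs has length at most $|g|+k$.
\end{proof}

Put
\[
 \Stab_k(x)=\{\gamma:x\pth{\gamma}{k}x\},\qquad
 \Stab(x)=\bigcup_k\Stab_k(x).
\]
Then $\Stab_k(x)$ is a symmetric subset of $B_k$, and $\Stab(x)$ is a
subgroup of $\Gamma$. A path from $x$ to $y$ with label $\gamma$ gives
$\Stab(y)=\gamma\Stab(x)\gamma^{-1}$. By Lemma~\ref{lem:transport} with
$g=1$, and by \eqref{eq:window-image},
\begin{equation}\label{eq:stab}
 \Stab_k(x)\subseteq
 \{\bar b^{-1}\bar a:(a,b)\in\theta_x,\ \ell(a),\ell(b)\le\omega(k)\}.
\end{equation}
Consequently $\Stab(x)=H_{\theta_x}$.

\section{Quantitative cancellation and short windows}\label{sec:short}

Call a function on $\NN$ \emph{elementary} if it is bounded by a fixed
iterate of $n\mapsto2^n$. Such functions are closed under sums, products,
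exponentiation and composition. An Ore monoid has \emph{short windows} if
$\omega$ is elementary. We verify this for the monoids of
Theorem~\ref{thm:main}. For kinds (a) and (b) we use the following condition,
in which $C\ge1$ is a constant:
\begin{equation}\label{eq:linear}
 \text{for all }a,b\text{ there are }a',b'\text{ with }a'a=b'b
 \text{ and }\ell(a'),\ell(b')\le C\max\{\ell(a),\ell(b)\}.
\end{equation}

\begin{lemma}[A criterion for short windows]\label{lem:criterion}
Let $M$ be a finitely generated Ore monoid satisfying \eqref{eq:linear}.
Suppose there is an elementary function $f$ such that, whenever
$\bar a=\bar b$ and $\ell(a),\ell(b)\le n$, we have $ua=ub$ for some $u$ with
$\ell(u)\le f(n)$. Then $M$ has short windows.
\end{lemma}

\begin{proof}
Let $g=\bar b^{-1}\bar a$ and $t\in S$, and choose $t't=b'b$ as in
\eqref{eq:linear}. Then
\[
 \bar t^{-1}g=(\overline{bt})^{-1}\bar a,\qquad
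 \bar tg=(\overline{t'})^{-1}\,\overline{b'a}.
\]
By induction, each $g\in B_n$ is a fraction whose two terms have length at
most $(C+1)^n$. Another induction using \eqref{eq:linear} shows that $j$
elements of length at most $\lambda$ have a common left multiple which,
together with all $j$ cofactors, has length at most $(C+1)^j\lambda$.

The proof of Lemma~\ref{lem:windows} chooses fractions, takes a common
multiple of at most $|B_n|$ elements, chooses the elements $u_{g,t}$, and
takes a common multiple of at most $|S||B_n|$ elements. By the preceding
estimates and the hypothesis on $f$, the lengths remain elementary in $n$
through these four operations.
\end{proof}

We use the theorem of Mal'cev \cite{Malcev} and Neumann--Taylor \cite{NT}: a
cancellative semigroup satisfies $U_c=V_c$ if and only if it embeds in a
nilpotent group of class at most $c$. Note also that if an Ore monoid is a
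submonoid of a group, then its group completion is the subgroup that it
generates, by Lemma~\ref{lem:fractions}.

\begin{lemma}[Nilpotent monoids are Ore]\label{lem:malcev}
Suppose that $M$ satisfies $U_c=V_c$. Then $M$ is Ore, it satisfies
\eqref{eq:linear}, the group $\Gamma$ is nilpotent, and
\begin{equation}\label{eq:cancel}
 ae=be\quad\Longrightarrow\quad(ae)^{2^c-1}a=(ae)^{2^c-1}b.
\end{equation}
\end{lemma}

\begin{proof}
Each of $U_c,V_c$ consists of $2^c$ letters from $\{x,y\}$, with one letter
$z_i$ between any two consecutive ones. One word ends in $x$ and the other in
$y$. Substitute $x=a$ and $y=b$. Setting every $z_i=1$ gives
\eqref{eq:linear} with $C=2^c$, and setting every $z_i=e$ gives
\eqref{eq:cancel}. The two words also begin with different letters, so the
mirror arguments apply, and $M$ is Ore. The image of $M$ in $\Gamma$ is a
cancellative Ore monoid satisfying $U_c=V_c$, so its group completion
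$\Gamma$ is nilpotent.
\end{proof}

For commutative $M$, a single $u$ works for all pairs with $\bar a=\bar b$;
see \cite[Lemma~4.2]{Wang}. We replace that fact by an estimate.

\begin{lemma}[Quantitative cancellation]\label{lem:cancellation}
Let $M$ be a finitely generated nilpotent monoid. There is a polynomial $p$
such that, whenever $\bar a=\bar b$ and $\ell(a),\ell(b)\le n$, we have
$ua=ub$ for some $u$ with $\ell(u)\le2^{p(n)}$.
\end{lemma}

\begin{proof}
Consider words in the formal letters $t^{\pm1}$, $t\in S$. A \emph{closed
lift} of a word of length $k$ is a sequence $m_0,\ldots,m_k$ in $M$ with
$m_0=m_k$, such that $m_i=m_{i-1}t$ if the $i$th letter is $t$, and
$m_{i-1}=m_it$ if it is $t^{-1}$. Its size is
$\max\{1,\ell(m_0),\ldots,\ell(m_k)\}$. Multiplying all terms on the left by
one element of $M$ gives another closed lift.

Fix a finite presentation of $\Gamma$ on $S$ whose relators are closed under
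inversion and include all the words $tt^{-1}$ and $t^{-1}t$. Each relator has
a closed lift: apply a large window to the group elements represented by its
prefixes. Fix one such lift for each relator.

A \emph{move} on a word inserts a relator, or deletes a subword $t^{-1}t$ or
$tt^{-1}$. We claim that there is a constant $C_1$ such that, if a word has a
closed lift of size $\lambda$, then the result of any move has a closed lift
of size at most $C_1\lambda$.
\begin{itemize}[itemsep=0.15em,topsep=0.3em]
\item Suppose that a relator is inserted at position $i$, and that its fixed
lift begins with $e$. Choose $vm_i=v'e$ by \eqref{eq:linear}. Multiply the
two lifts on the left by $v$ and $v'$ respectively, and splice them together.
\item If letters $i,i+1$ form $t^{-1}t$, then $m_{i-1}=m_it=m_{i+1}$. Delete
the terms $m_i,m_{i+1}$.
\item If they form $tt^{-1}$, then $m_{i-1}t=m_i=m_{i+1}t$. Multiply the lift
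on the left by $m_i^{2^c-1}$. By \eqref{eq:cancel}, the terms with indices
$i-1$ and $i+1$ become equal, and we delete two terms as before.
\end{itemize}
This proves the claim.

Finitely generated nilpotent groups have polynomial Dehn function
\cite{GHR}. By van Kampen's lemma, a word $w$ of length at most $2n$ that
represents $1$ is therefore freely equal to a product of polynomially many
conjugates of relators, with conjugators of polynomial length. Starting from
the empty word, build this product by insertions, freely reduce it, and then
reach $w$ by further insertions. This takes polynomially many moves, so $w$
has a closed lift of size at most $2^{p(n)}$ for a fixed polynomial $p$.

Take $w=w_aw_b^{-1}$, where $w_a,w_b$ are shortest positive words for $a,b$.
The term of the lift with index $\ell(a)$ equals both $m_0a$ and $m_kb$. Thus
$u=m_0=m_k$ is as required.
\end{proof}

\begin{proposition}[Short windows]\label{prop:short}
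Each monoid in Theorem~\ref{thm:main} is an Ore monoid with short windows and
virtually polycyclic group completion.
\end{proposition}

\begin{proof}
For (a), combine Lemmas~\ref{lem:criterion}, \ref{lem:malcev} and
\ref{lem:cancellation}.

For (b), Grigorchuk's theorem \cite{Gri} says that a finitely generated
cancellative semigroup of polynomial growth embeds in a virtually nilpotent
group. So there are $k,c\ge1$ such that all $k$th powers lie in one nilpotent
subgroup of class at most $c$. Substituting $x=a^k$, $y=b^k$ and $z_i=1$ in
$U_c=V_c$ gives \eqref{eq:linear} and its mirror image. Hence $M$ is Ore and
$\Gamma$ is virtually nilpotent. Since $M$ embeds in $\Gamma$,
Lemma~\ref{lem:criterion} applies with $u=1$.

For (c), given $a,b\in M$, both $z^kab^{-1}$ and $b^{-1}az^k$ lie in $M$ for
large $k$. So $M$ is Ore and $\Gamma=G$. After replacing $z$ by a power, we
may assume $zB_1\subseteq M$. If $g=g_1\cdots g_n$ with $g_i\in B_1$, then
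\[
 z^ng=\prod_{i=1}^nz^{n-i}(zg_i)z^{-(n-i)}.
\]
Conjugation by $z$ is an automorphism of $M$, so it multiplies $\ell$ by at
most a constant. Hence $\sigma(g)=z^ng$ is a window of radius $n$ whose size
is at most exponential in $n$.
\end{proof}

\section{Uniform colorings}\label{sec:colorings}

Let $M$ be a finitely generated Ore monoid with a Borel action on $X$. By
Lemma~\ref{lem:transport}, $x\pth{\gamma}{k}y$ implies
$\sigma(\gamma)x=\sigma(1)y$ for any window $\sigma$ of radius $k$.
Conversely, $ax=by$ gives a path whose label and length depend only on $a,b$.
So the action is Borel uniformly colorable with $q$ colors if and only if,
for all $k\ge1$ and $\gamma\in B_k$, there are $u\in M$ and a Borel map
$\kappa:X\to[q]$ such that
\begin{equation}\label{eq:colorable-path}
 x\pth{\gamma}{k}y\ \text{ and }\ \kappa(x)=\kappa(y)
 \quad\Longrightarrow\quad ux=uy.
\end{equation}
We derive this condition first from bounded fibers, and then from finite
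dimension.

The following is the color reduction of Cole and Vishkin \cite{CV}, with an
extra symbol that permits equal neighbors. As usual, $\log^*q$ is the number
of applications of $\log_2$ needed to bring $q$ down to at most $1$.

\begin{lemma}[Color reduction]\label{lem:CV}
There is a constant $C_0$ such that, for $q\ge2$ and $j\ge C_0\log^*q$, some
map $\Phi:[q]^{j+1}\to[9]$ satisfies
\[
 \alpha_0\ne\alpha_1\quad\Longrightarrow\quad
 \Phi(\alpha_0,\ldots,\alpha_j)\ne\Phi(\alpha_1,\ldots,\alpha_{j+1})
 \qquad(\alpha_0,\ldots,\alpha_{j+1}\in[q]).
\]
\end{lemma}

\begin{proof}
Encode the colors by binary strings of length $\lceil\log_2q\rceil$. Put
$\phi(\alpha,\alpha)=*$. For $\alpha\ne\beta$, let $\phi(\alpha,\beta)$
record the first position where the two strings differ, together with the
digit of $\alpha$ there. Then $\alpha\ne\beta$ implies
$\phi(\alpha,\beta)\ne\phi(\beta,\beta')$ for every $\beta'$. Let $\Phi_0$ be
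the identity, and set
\[
 \Phi_{i+1}(\alpha_0,\ldots,\alpha_{i+1})
 =\phi\bigl(\Phi_i(\alpha_0,\ldots,\alpha_i),
            \Phi_i(\alpha_1,\ldots,\alpha_{i+1})\bigr),
\]
using at each stage the map $\phi$ for the current set of colors. By
induction, every $\Phi_i$ has the required separation property. Each stage
replaces $q$ colors by $f(q)=2\lceil\log_2q\rceil+1$ colors. We have $f(q)<q$
for $q\ge10$, $f(q)\le9$ for $q\le9$, and $f(f(q))\le\log_2q$ for large $q$.
So at most nine colors remain after $O(\log^*q)$ stages, and at all later
stages.
\end{proof}

\begin{proposition}[Bounded fibers]\label{prop:bounded}
If $M$ has short windows, then every bounded-to-one Borel action of $M$ is
Borel uniformly colorable, with nine colors.
\end{proposition}

\begin{proof}
Suppose that each generator is at most $K$-to-one. Fix $k\ge1$ and
$\gamma\in B_k$. The function
\[
 q(j)=2K^{\omega((j+1)k)}+1
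\]
is elementary, so $\log^*q(j)\le\log^*j+O(1)$. We can therefore fix $j$ with
$j\ge C_0\log^*q(j)$. Let $\Phi:[q(j)]^{j+1}\to[9]$ be given by
Lemma~\ref{lem:CV}, and let $\sigma$ be a window of radius $(j+1)k$ and of
least size.

Join $\sigma(1)x$ to $\sigma(\gamma)x$ for each $x$ at which these points
differ. The resulting graph has degree at most $2K^{\size\sigma}$. It is
Borel, because finite-to-one Borel maps send Borel sets to Borel sets. A
Borel graph of degree at most $\Delta$ has a proper Borel
$(\Delta+1)$-coloring \cite[Proposition~4.6]{KST}, so our graph has a proper
Borel coloring $\kappa_0:X\to[q(j)]$. Define
\[
 \kappa(x)=\Phi\bigl(\kappa_0(\sigma(1)x),\kappa_0(\sigma(\gamma)x),\ldots,
 \kappa_0(\sigma(\gamma^j)x)\bigr).
\]
Suppose that $x\pth{\gamma}{k}y$. Lemma~\ref{lem:transport} gives
$\sigma(\gamma^i)y=\sigma(\gamma^{i+1})x$ for $0\le i\le j$. If
$\kappa(x)=\kappa(y)$, the property of $\Phi$ forces
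$\kappa_0(\sigma(1)x)=\kappa_0(\sigma(\gamma)x)$. Hence
$\sigma(1)x=\sigma(\gamma)x=\sigma(1)y$, and \eqref{eq:colorable-path} holds
with $u=\sigma(1)$.
\end{proof}

The next result assumes nothing about the fibers or the growth of $\omega$.

\begin{proposition}[Finite dimension]\label{prop:necessary}
If $\asdim_BX\le n$, then the action is Borel uniformly colorable, with
$5(n+1)$ colors.
\end{proposition}

\begin{proof}
Fix $k\ge1$ and $\gamma\in B_k$. Let $\chi$ be a $k$-bounded Borel coloring
with $n+1$ colors and with bound $D\in\NN$. Write $x\rightsquigarrow y$ if
$x\pth{\gamma}{k}y$ and $\chi(x)=\chi(y)$. This relation is analytic. A
\emph{zigzag} is a sequence $x_0,\ldots,x_l$ with signs
$\varepsilon_1,\ldots,\varepsilon_l$, such that
$x_{i-1}\rightsquigarrow x_i$ if $\varepsilon_i=1$, and
$x_i\rightsquigarrow x_{i-1}$ if $\varepsilon_i=-1$. Its \emph{height} is
$\sum_i\varepsilon_i$. Put $J=|B_D|$ and $p=J!$.

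\paragraph{High zigzags force periodicity.}
We claim that there is $m$ such that $\gamma^p\in\Stab_m(x)$ whenever a
zigzag of height at least $J$ starts at $x$. Such a zigzag is a monochromatic
$k$-chain, so there are $g_i\in B_D$ with $x\pth{g_i}{D}x_i$ and $g_0=1$. Let
$L=\langle\Stab_{2D+k}(x)\rangle$. Traveling from $x$ to $x_{i-1}$, then to
$x_i$, and back to $x$ shows that
$g_i^{-1}\gamma^{\varepsilon_i}g_{i-1}\in L$. Therefore
\[
 g_iL=\gamma^{\varepsilon_1+\cdots+\varepsilon_i}L\qquad(0\le i\le l).
\]
The exponents take all the values $0,\ldots,J$, while $g_i$ takes at most $J$
values. So $\gamma^j\in L$ for some $1\le j\le J$, and $\gamma^p\in L$. There
are only finitely many possibilities for the set
$\Stab_{2D+k}(x)\subseteq B_{2D+k}$. Hence $\gamma^p$ is a product of a
number of its elements that is bounded independently of $x$. This proves the
claim.

Let $\sigma$ be a window of radius $pk+m$. Put $u=\sigma(1)$ and
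\[
 Z=\{x\in X:\sigma(\gamma^p)x=\sigma(1)x\},\qquad Y=X\setminus Z.
\]
Both sets are Borel. By the claim and Lemma~\ref{lem:transport}, every zigzag
starting in $Y$ has height less than $J$.

\paragraph{The periodic part.}
Let $T$ be the cyclic shift on $X^p$. It has finite order. Numbering each
orbit from its least point in a Borel linear order, we obtain a Borel map
$\lambda:X^p\to[3]$ with $\lambda(T\xi)\ne\lambda(\xi)$ whenever
$T\xi\ne\xi$. For $x\in Z$, put
\[
 \xi(x)=(\sigma(\gamma^i)x)_{0\le i<p},\qquad\kappa'(x)=\lambda(\xi(x)).
\]
If $x,y\in Z$ and $x\rightsquigarrow y$, then $\xi(y)=T\xi(x)$ by
Lemma~\ref{lem:transport}. So $\kappa'(x)=\kappa'(y)$ implies
$\xi(x)=\xi(y)$, and in particular $ux=uy$.

\paragraph{The part of bounded height.}
Let $E$ be the analytic equivalence relation on $Y\times\ZZ$ generated by
$(x,i)\mathrel E(y,i+1)$ for $x\rightsquigarrow y$ in $Y$. The
$E$-saturations of $Y\times\{i:i\le0\}$ and $Y\times\{i:i\ge J\}$ are
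disjoint analytic sets. Disjoint invariant analytic sets are separated by an
invariant Borel set \cite[Exercise~14.14]{Kechris}, as one sees by
alternating Lusin separation with saturation countably many times. Let $I$ be
an invariant Borel set containing the first saturation and missing the
second. Then
\[
 \eta(x)=\max\{i:(x,i)\in I\}
\]
is a Borel function on $Y$, and $\eta(y)=\eta(x)+1$ whenever
$x\rightsquigarrow y$ in $Y$. For $x\in Y$, let $\kappa'(x)$ be $4$ or $5$
according to the parity of $\eta(x)$.

The coloring $\kappa=(\chi,\kappa')$ and the element $u$ now satisfy
\eqref{eq:colorable-path}.
\end{proof}

\section{Finite-scale control at a fixed stabilizer}\label{sec:local}

From now on, $M$ is a finitely generated Ore monoid and $\Gamma$ is virtually
polycyclic. We begin by turning Theorem~\ref{thm:dad} into a rule with finite
input. Let $W$ be a group, $R\subseteq W\setminus\{1\}$ and $T\subseteq W$.
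Call a map $y:R\times T\to[q]$ \emph{proper} if
\[
 y(\rho,\rho w)\ne y(\rho,w)\qquad
 \text{whenever }\rho\in R\text{ and }w,\rho w\in T.
\]
Let $Y_q(W)$ be the space of proper maps
$(W\setminus\{1\})\times W\to[q]$, with the action
$(g\cdot y)(\rho,w)=y(\rho,wg)$. For each $\rho$, the graph with edges
$\{w,\rho w\}$ has degree at most two. So if $q\ge3$, every proper map on a
set $R\times T$ extends greedily to an element of $Y_q(W)$.

\begin{lemma}[A finite rule on a polycyclic group]\label{lem:rule}
Let $W$ be virtually polycyclic, let $q\ge3$, and let $F\subseteq W$ be
finite and symmetric. There are finite sets $R\subseteq W\setminus\{1\}$ and
$P,Q\subseteq W$ with $1\in P\cap Q$, and a map
\[
 \cA:[q]^{R\times Q}\longrightarrow\{0,\ldots,h(W)\},
\]
with the following property. Suppose that $y\in Y_q(W)$, $w_0=1$ and
$w_iw_{i-1}^{-1}\in F$ for $1\le i\le l$. If
$\cA\bigl((w_i\cdot y)\res R\times Q\bigr)$ is the same for all
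$0\le i\le l$, then $w_l\in P$.
\end{lemma}

\begin{proof}
The space $Y_q(W)$ is compact, metrizable and zero-dimensional. The action is
free, since $(g\cdot y)(g,1)=y(g,g)\ne y(g,1)$ for $g\ne1$. Take the cover
and the set $P$ from Theorem~\ref{thm:dad}, and shrink the cover to a clopen
partition. By compactness, the part containing $y$ depends on only finitely
many coordinates of $y$. Choose $R\times Q$ to contain these coordinates, and
let $\cA$ return the index of the part.
\end{proof}

Fix a finite set $\Lambda\subseteq M\times M$, and define
\begin{equation}\label{eq:strata}
 \begin{aligned}
 H&=\langle\,\bar b^{-1}\bar a:(a,b)\in\Lambda\,\rangle,\qquad
 A=\{x\in X:\Lambda\subseteq\theta_x\},\\
 A_m&=\{x\in A:\bar b^{-1}\bar a\in H\text{ for all }(a,b)\in\theta_x
       \text{ with }\ell(a),\ell(b)\le m\}.
 \end{aligned}
\end{equation}
The sets $A_m$ are Borel and decrease with $m$. At a point of $A_m$, the
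short relations detect $H$ and nothing more. We use this in two ways.
\begin{enumerate}[label=(\Roman*),itemsep=0.15em,topsep=0.3em]
\item\label{it:in} For each finite $H_0\subseteq H$ there is $k$ such that
$H_0\subseteq\Stab_k(x)$ for all $x\in A$. This follows by concatenating the
closed paths supplied by $\Lambda$.
\item\label{it:out} If $m\ge\omega(k)$, then $\Stab_k(x)\subseteq H$ for all
$x\in A_m$. This follows from \eqref{eq:stab}.
\end{enumerate}

\begin{proposition}[Coloring one stratum]\label{prop:stratum}
Suppose that the action is Borel uniformly colorable. For every $s\ge1$ there
is $m$ such that $A_m$ has an $s$-bounded Borel coloring with
$h(\Gamma)-h(H)+1$ colors.
\end{proposition}

\begin{proof}
Let $N$ be the normalizer of $H$ in $\Gamma$, let $W=N/H$, and let
$\pi:N\to W$ be the quotient map. Then $h(W)\le h(\Gamma)-h(H)$. Choose a
lift $\tilde w\in N$ of each $w\in W$, with $\tilde1=1$.

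\paragraph{Choice of parameters.}
Let $q\ge3$ witness Borel uniform colorability. Apply Lemma~\ref{lem:rule} to
$F=\pi(N\cap B_s)$, obtaining $R,P,Q,\cA$, and put
\[
 T=Q(FP)(FP)^{-1}.
\]
Note that $1\in F$ and $Q\subseteq T$. Choose $n$ with $n\ge|\tilde w|+s$ and
$n\ge|\tilde\rho|+|\tilde w|$ for all $w\in T$ and $\rho\in R$. By
\ref{it:in}, choose $k$ such that, for every $x\in A$, the set $\Stab_k(x)$
contains $H\cap B_{2n}$ and a fixed finite generating set of $H$. Let
$\sigma$ be a window of radius $n+k$, and put $e=\overline{\sigma(1)}$.

For each $\rho\in R$, use \eqref{eq:colorable-path} to choose $u_\rho\in M$
and a Borel map $\kappa_\rho:X\to[q]$ for paths with label
$e\tilde\rho e^{-1}$ and length at most $2\size\sigma$. Finally, choose $m$
with
\[
 m\ge\omega(2s+k),\qquad m\ge\ell(u_\rho)+\size\sigma\quad(\rho\in R).
\]

For $x\in A$ and $w\in T$, put $v_x(w)=\sigma(\tilde w)x$. If
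$g\in N\cap B_n$ and $\pi(g)=w$, then
$\tilde w^{-1}g\in H\cap B_{2n}\subseteq\Stab_k(x)$. So
Lemma~\ref{lem:transport} gives
\begin{equation}\label{eq:descends}
 v_x(\pi(g))=\sigma(g)x\qquad(x\in A,\ g\in N\cap B_n,\ \pi(g)\in T).
\end{equation}

\paragraph{Short paths normalize $H$.}
Let $x,x'\in A_m$ and $x\pth{\gamma}{s}x'$. If $g$ is one of the fixed
generators of $H$, then $g\in\Stab_k(x')$. Hence
$\gamma^{-1}g\gamma\in\Stab_{2s+k}(x)\subseteq H$, by \ref{it:out}.
Exchanging $x$ and $x'$ gives $\gamma g\gamma^{-1}\in H$. Thus $\gamma\in N$
and $\pi(\gamma)\in F$. By Lemma~\ref{lem:transport} and
\eqref{eq:descends},
\begin{equation}\label{eq:equivariant}
 v_{x'}(w)=\sigma(\tilde w\gamma)x=v_x(w\pi(\gamma))
 \qquad\text{whenever }w,\,w\pi(\gamma)\in T.
\end{equation}

\paragraph{Each point sees a proper pattern.}
For $x\in A_m$, define
\[
 y_x:R\times T\to[q],\qquad y_x(\rho,w)=\kappa_\rho(v_x(w)).
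\]
Let $\rho\in R$ and $w,\rho w\in T$. By \eqref{eq:descends}, we have
$v_x(\rho w)=\sigma(\tilde\rho\tilde w)x$. The path from $v_x(w)$ back to $x$
and then forward to $v_x(\rho w)$ has length at most $2\size\sigma$. By
\eqref{eq:window-image}, its label is
\[
 (e\tilde\rho\tilde w)(e\tilde w)^{-1}=e\tilde\rho e^{-1}.
\]
So $y_x(\rho,\rho w)=y_x(\rho,w)$ would imply $ax=bx$, where
$a=u_\rho\sigma(\tilde\rho\tilde w)$ and $b=u_\rho\sigma(\tilde w)$. These
elements have length at most $m$, and
$\bar b^{-1}\bar a=\tilde w^{-1}\tilde\rho\tilde w\notin H$ because
$\rho\ne1$. This contradicts $x\in A_m$. Hence $y_x$ is proper.

\paragraph{The coloring.}
Color $x\in A_m$ by $\chi(x)=\cA(y_x\res R\times Q)$. This is a Borel
coloring with $h(W)+1$ colors. Let $x_0,\ldots,x_l$ be a monochromatic
$s$-chain in $A_m$. Choose labels with $x_{i-1}\pth{\gamma_i}{s}x_i$, and put
$w_i=\pi(\gamma_i\cdots\gamma_1)$. Extend $y_{x_0}$ to some $y\in Y_q(W)$.

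We show by induction that every $w_i$ lies in $P$. This holds for $w_0=1$.
If $w_0,\ldots,w_{i-1}\in P$, then $w_0,\ldots,w_i\in FP$. Hence
$ww_jw_{j'}^{-1}\in T$ for all $w\in Q$ and $j,j'\le i$. Repeated use of
\eqref{eq:equivariant} gives
\begin{equation}\label{eq:chain}
 v_{x_j}(w)=v_{x_{j-1}}(ww_jw_{j-1}^{-1})=\cdots=v_{x_0}(ww_j)
 \qquad(w\in Q,\ j\le i).
\end{equation}
It follows that $\chi(x_j)=\cA((w_j\cdot y)\res R\times Q)$ for $j\le i$, and
Lemma~\ref{lem:rule} gives $w_i\in P$.

In particular, \eqref{eq:chain} holds for $j=l$ and $w=1$. It says that
$\sigma(1)x_l=\sigma(\tilde w_l)x_0$, so $d(x_0,x_l)\le2\size\sigma$.
\end{proof}

\begin{remark}
The radius of $\sigma$ depends on $q$, and the labels $e\tilde\rho e^{-1}$
depend on $\sigma$. This is why uniform colorability asks for a single $q$
that serves all pairs $a,b$.
\end{remark}

\section{The lower bound}\label{sec:lower}

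This section concerns abstract actions. Fix a nonprincipal ultrafilter on
$\NN$. For an $M$-set $X$, let $X^*$ be its ultrapower, with the
coordinatewise action.

\begin{lemma}[Ultrapowers]\label{lem:ultra}
We have $\asdim X^*\le\asdim X$ and $\{\theta_x:x\in X^*\}=\Theta(X)$.
\end{lemma}

\begin{proof}
There are finitely many words of length at most $k$. Hence
$x\pth{\gamma}{k}y$ holds in $X^*$ exactly when it holds in almost every
coordinate, and the same is true of $d(x,y)\le k$. So the ultralimit of an
$s$-bounded finite coloring is $s$-bounded, with the same bound. If $x$ is
represented by $(x_i)$, then $\theta_x$ is the ultralimit of the
$\theta_{x_i}$ in the compact metrizable space $2^{M\times M}$. These
ultralimits are exactly the points of $\Theta(X)$.
\end{proof}

\begin{proposition}[Lower bound]\label{prop:lower}
Every action of $M$ on a nonempty set $X$ has $\asdim X\ge\delta(M\act X)$.
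\end{proposition}

\begin{proof}
Let $r=\min\{h(H_\theta):\theta\in\Theta(X)\}$ and $X'=(X^*)^*$. By
Lemma~\ref{lem:ultra}, it suffices to prove $\asdim X'\ge h(\Gamma)-r$.

Each $\theta\in\Theta(X)$ has a finite subset whose fractions generate
$H_\theta$, and containing that subset is an open condition. By compactness
and Lemma~\ref{lem:ultra}, there is therefore $m$ such that
\begin{equation}\label{eq:uniform-rank}
 h\bigl(\langle\Stab_m(x')\rangle\bigr)\ge r\qquad(x'\in X').
\end{equation}

\paragraph{An equivariant image of $\Gamma$.}
Choose $x\in X^*$ with $h(\Stab(x))=r$. Lemma~\ref{lem:windows}, applied to
the opposite monoid, gives maps $\tau_i:B_i\to M$ with
$t\,\tau_i(g)=\tau_i(\bar tg)$ whenever $t\in S$ and $g,\bar tg\in B_i$. For
$g\in\Gamma$, let $z(g)\in X'$ be represented by the sequence
$(\tau_i(g)x)_{i\ge|g|}$. Then $tz(g)=z(\bar tg)$, and so
\begin{equation}\label{eq:z}
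 z(g)\pth{\gamma}{|\gamma|}z(\gamma g)\qquad(\gamma,g\in\Gamma).
\end{equation}
Put $K=\Stab(z(1))$, so that $\Stab(z(g))=gKg^{-1}$. Since $K$ is finitely
generated, it is contained in $\Stab(\tau_i(1)x)$ for some $i$. That group is
conjugate to $\Stab(x)$, so $h(K)\le r$. By \eqref{eq:uniform-rank}, we have
$h(K)=r$, and
\[
 L_g=\langle\Stab_m(z(g))\rangle
\]
has finite index in $gKg^{-1}$ for every $g$.

\paragraph{A normal subgroup.}
The sets $\Stab_m(z(g))$ lie in $B_m$, so only finitely many of them occur.
Thus the conjugates of $K$ fall into finitely many commensurability classes.
The stabilizer of the class of $K$,
\[
 \Gamma_0=\{g\in\Gamma:gKg^{-1}\text{ is commensurable with }K\},
\]
therefore has finite index in $\Gamma$. Put
\[
 L=\bigcap_{g\in\Gamma_0}L_g,\qquad K_1=\bigcap_{g\in\Gamma_0}gKg^{-1}.
\]
Then $L\le K_1\le K$, and $K_1$ is normal in $\Gamma_0$. The group $L$ is an
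intersection of finitely many groups commensurable with $K$, so it has finite
index in $K$. As $K_1$ is finitely generated, $L$ contains a characteristic
subgroup $K_0$ of $K_1$ of finite index. This $K_0$ is normal in $\Gamma_0$,
and $W=\Gamma_0/K_0$ has Hirsch length $h(\Gamma)-r$.

\paragraph{A map from $W$ to $X'$.}
Fix a finite symmetric generating set of $K_0$. It lies in $L_g$ for every
$g\in\Gamma_0$. Since only finitely many sets $\Stab_m(z(g))$ occur, there is
$k$ such that it lies in $\Stab_k(z(g))$ for every $g\in\Gamma_0$. Let
$\sigma$ be a window of radius $k$, and put $u=\sigma(1)$. Let $\gamma$ be
one of these generators, so that $|\gamma|\le k$. Applying
Lemma~\ref{lem:transport} first to \eqref{eq:z}, and then to a closed path at
$z(g)$, gives
\[
 uz(\gamma g)=\sigma(\gamma)z(g)=uz(g)\qquad(g\in\Gamma_0).
\]
So $f(K_0g)=uz(g)$ defines a map $f:W\to X'$.

Give $W$ the metric of a Cayley graph with edges $\{w,\gamma w\}$, where
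$\gamma$ ranges over a finite generating set. Since
$d(uz(g),z(g))\le\ell(u)$, formula \eqref{eq:z} shows that $f$ is
$C$-Lipschitz for some integer $C\ge1$. If $d(f(K_0g),f(K_0g'))\le D$, then
some path from $z(g)$ to $z(g')$ has a label $\beta\in B_{D+2\ell(u)}$.
Together with \eqref{eq:z}, this gives $(g')^{-1}\beta g\in K$, so
$g'\in B_{D+2\ell(u)}\,gK$. Hence the preimage under $f$ of a set of diameter
at most $D$ has at most $|B_{D+2\ell(u)}|\,[K:K_0]$ elements.

We finish with the argument for regular maps from \cite{BST}. Pull back a
$Cs$-bounded coloring of $X'$ along $f$. The points of $W$ that can be
reached from a given point by monochromatic $s$-chains have an image of
uniformly bounded diameter. Their number is therefore uniformly bounded, and
so is the diameter of the set that they form. The pulled-back coloring is
thus $s$-bounded. By Theorem~\ref{thm:DS},
$\asdim X'\ge\asdim W=h(\Gamma)-r$.
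\end{proof}

\section{Induction on stabilizers}\label{sec:induction}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
We treat the Borel case. The abstract case is obtained by dropping
measurability. Write $\delta=\delta(M\act X)$ and $\Theta=\Theta(X)$. If the
action is not Borel uniformly colorable, then $\asdim_BX=\infty$ by
Proposition~\ref{prop:necessary}. Assume that it is Borel uniformly
colorable. Proposition~\ref{prop:lower} gives
$\asdim_BX\ge\asdim X\ge\delta$, so it remains to prove
$\asdim_BX\le\delta$.

For a clopen set $V\subseteq\Theta$, the set $X_V=\{x:\theta_x\in V\}$ is
Borel. Call $\theta\in\Theta$ \emph{good} if it has a clopen neighborhood $V$
with $\asdim_BX_V\le\delta$. By compactness and Lemma~\ref{lem:glue},
\begin{equation}\label{eq:good}
 \asdim_BX_V\le\delta\quad
 \text{for every clopen set $V$ of good points.}
\end{equation}
So it is enough to show that all points of $\Theta$ are good.

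Suppose not. Among the points that are not good, choose $\theta$ for which
$H=H_\theta$ is maximal under inclusion. Choose a finite
$\Lambda\subseteq\theta$ whose fractions generate $H$, and let $A$ and $A_m$
be as in \eqref{eq:strata}. Then $A=X_V$, where
$V=\{\theta'\in\Theta:\Lambda\subseteq\theta'\}$ is a clopen neighborhood of
$\theta$. Fix $s\ge1$.

\paragraph{Points with no new short relation.}
By \eqref{eq:delta}, we have $h(\Gamma)-h(H)\le\delta$.
Proposition~\ref{prop:stratum} therefore gives $m$ such that $A_m$ has an
$s$-bounded Borel coloring with $\delta+1$ colors.

\paragraph{Points with a larger stabilizer.}
Let $V'$ be the set of all $\theta'\in V$ that contain a pair $(a,b)$ with
$\ell(a),\ell(b)\le m$ and $\bar b^{-1}\bar a\notin H$. It is clopen, and
$X_{V'}=A\setminus A_m$. Each $\theta'\in V'$ has $H_{\theta'}\supsetneq H$,
and so is good by the choice of $\theta$. By \eqref{eq:good},
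$\asdim_B(A\setminus A_m)\le\delta$.

\paragraph{Gluing.}
By Lemma~\ref{lem:glue}, the set $A$ has an $s$-bounded Borel coloring with
$\delta+1$ colors. As $A$ does not depend on $s$, we get
$\asdim_BA\le\delta$. Thus $\theta$ is good, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:short}, the monoid $M$ satisfies the hypotheses of
Theorem~\ref{thm:dichotomy} and has short windows. By
Proposition~\ref{prop:bounded}, the action is uniformly colorable, and it is
Borel uniformly colorable if it is Borel. Now apply
Theorem~\ref{thm:dichotomy}.
\end{proof}

\begin{proof}[Proofs of Corollaries~\ref{cor:hyperfinite} and
\ref{cor:functions}]
For Corollary~\ref{cor:hyperfinite}, exhaust $M$ by finite sets
$S_0\subseteq S_1\subseteq\cdots$. The graphs that they generate on $X$ form
an increasing sequence of locally finite Borel graphs. Each has finite Borel
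asymptotic dimension, by Theorem~\ref{thm:main}. By
\cite[Theorem~1.10]{CJMST}, the union of the connectedness relations of such
a sequence is hyperfinite, and here that union is $E_M^X$.

Corollary~\ref{cor:functions} is Theorem~\ref{thm:dichotomy} for $M=\NN^n$,
since a Borel uniformly colorable action is uniformly colorable.
\end{proof}

\begin{remark}[Two examples of infinite dimension]\label{rem:examples}
The shift graphs of Erd\H{o}s and Hajnal \cite{EH} show that the second case
of Theorem~\ref{thm:dichotomy} occurs. Let $X$ be the disjoint union, over
all $N$, of the sets of strictly increasing sequences in $[N]$. Deleting the
first term and deleting the last term are commuting finite-to-one maps, where
both fix the empty sequence. Given a finite coloring of $X$ and $k\ge1$,
Ramsey's theorem gives $n_1<\cdots<n_{2k}$ in some $[N]$ such that all
subsequences of length $k$ have the same color. The consecutive blocks form a
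monochromatic $2$-chain from $(n_1,\ldots,n_k)$ to $(n_{k+1},\ldots,n_{2k})$.
The only common image of these endpoints is the empty sequence. By
Lemma~\ref{lem:transport}, their distance exceeds $D$ once $k>\omega(D)$.
Hence $\asdim X=\infty$.

Cancellativity cannot simply be omitted from Theorem~\ref{thm:main}(b). Let
$M=\{1,a,b\}$, with $ma=a$ and $mb=b$ for all $m\in M$. This finite monoid
acts on the vertices and edges of any directed graph: it fixes the vertices,
and $a,b$ send an edge to its tail and its head. The Schreier graph is the
subdivided graph. So every bounded degree graph of infinite asymptotic
dimension gives a bounded-to-one action of infinite asymptotic dimension.
\end{remark}

\begin{remark}[The growth of windows]\label{rem:open}
The proof gives the conclusion of Theorem~\ref{thm:main} for every finitely
generated Ore monoid with short windows and virtually polycyclic group
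completion. The bound on $\omega$ is used only in
Proposition~\ref{prop:bounded}, and we have not been able to decide whether
it can be removed. By Theorem~\ref{thm:dichotomy}, the formula could fail for
such a monoid only if the dimension were infinite.
\end{remark}

\end{document}
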